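\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{paragr}[thm]{}
\newtheorem{remark}[thm]{Remark}

\newcommand{\nCat}[1]{{#1}\text{-}\mathcal{C}\mathit{at}}
\newcommand{\cDelta}{\mathbf{\Delta}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ul}{\underline}
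\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator*{\colim}{colim}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Strict $n$-categories model filtered homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each skeleton and each truncation of a strict $n$-category, $1\le n\le\omega$, has a Street nerve. We prove that these nerves are related only by connectivity conditions: taken together, they induce an equivalence from a localisation of the category of strict $n$-categories to the $\infty$-category of all sequences of spaces satisfying those conditions. Gagna's theorem that strict $n$-categories model homotopy types is the case of a single nerve. Keeping the skeleta, we find that strict $\omega$-categories model connected filtered spaces with discrete first term. We also extend McDuff's theorem on monoids to every finite dimension: there is one countable strict $(n-1)$-category $T$ such that every $(n-1)$-connected space is the classifying space of a strict $n$-category with $(n-1)$-skeleton equal to $T$.
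\end{abstract}

\keywords{strict $\omega$-categories, Street's nerve, filtered spaces, homotopy types, dense functors, Dwyer maps}

\maketitle

\section*{Introduction}

By a theorem of Quillen published by Illusie~\cite{Illusie}, the nerve identifies the homotopy category of small categories with that of simplicial sets. Thomason~\cite{ThomasonCat} lifted this to a Quillen equivalence. McDuff~\cite{McDuff} proved that categories with one object already realise all connected homotopy types, and Chuang, Holstein and Lazarev~\cite{CHL} turned her result into an equivalence of homotopy theories.

Chiche~\cite{Chiche} extended the Illusie--Quillen theorem to strict $2$-categories. Gagna~\cite{Gagna} proved it for strict $n$-categories, $1\le n\le\omega$, and for augmented directed complexes, as Ara and Maltsiniotis had conjectured. The Thomason model structure on strict $n$-categories proposed in~\cite{nThomason} has recently been constructed for all $n$ in~\cite{OpenAI}, making Gagna's equivalence a Quillen equivalence. These results give the same homotopy theory for every $n$. The models they produce come from posets, and they do not say what the cells of a given dimension contribute to a homotopy type.

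This paper answers that question. Write $BC$ for the homotopy type of the Street nerve of a strict $n$-category $C$. Its $k$-skeleton $\sigma_kC$ is obtained by discarding the non-trivial cells of dimension greater than $k$, and its $k$-truncation $\tau_kC$ by turning them into identities. We obtain a sequence of spaces
\[
 \Ob C\to B\sigma_1C\to B\sigma_2C\to\cdots\to BC\to\cdots\to B\tau_2C\to B\tau_1C ,
\]
which has $2n$ terms when $n$ is finite. Its first term is discrete, the map $B\sigma_kC\to BC$ is $k$-connected and the map $BC\to B\tau_kC$ is $(k+1)$-connected. Our main result, Theorem~\ref{thm:main}, says that \emph{strict $n$-categories, localised at the functors inducing an equivalence on every term, are equivalent to the $\infty$-category of all sequences of spaces with these three properties}. The same holds for any set of terms which includes $BC$.

Keeping only $BC$ gives Gagna's theorem for strict $n$-categories. Keeping $\Ob C\to BC$, with $n=1$, gives back the theorems on monoids. Keeping all the skeleta gives the connected filtered spaces of Brown and Higgins~\cite{BrownHiggins} with discrete first term, and among them every CW complex with its skeletal filtration. When the set of objects is not kept, the weak equivalences belong to a left proper combinatorial model structure. For $n\ge2$ this restriction is necessary (Theorem~\ref{thm:model}). The refined statement also separates the two models considered in~\cite{Gagna}, since it is false for augmented directed complexes (Remark~\ref{rem:adc}).

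One may then want to prescribe a skeleton exactly, as McDuff does, and not only up to homotopy. For $n\ge 2$ the trivial $(n-1)$-skeleton is ruled out by the Eckmann--Hilton argument (compare~\cite{Simpson}). We show in Theorem~\ref{thm:mcduff} that a single countable $(n-1)$-skeleton nevertheless serves for all $(n-1)$-connected spaces, of any cardinality.

As in~\cite{Gagna}, we first prove an abstract theorem and then verify its hypotheses. The role of condition~(e) of that paper is taken by the density of a functor, which in our setting is necessary as well as sufficient. The cells we attach are products of a higher category with one of Thomason's generating cofibrations; this device is used for $1$-categories by Schwede~\cite{Schwede}. Density is proved by induction on $n$ using \v Cech nerves. For the skeleta alone, this argument is close to the description by Ayala and Francis~\cite{AyalaFrancis} of flagged $\infty$-groupoids as groupoid objects in spaces. The truncations need a further argument, and so does the passage to strict models. We use the comparison of nerves of Ara and Maltsiniotis~\cite{Nerves}, but not the results of~\cite{Gagna} or~\cite{OpenAI}.

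We end with some conventions. All $n$-categories and $\omega$-categories are small and strict, and $\omega-1=\omega$. The term $\infty$-category has the meaning of~\cite{HTT}, and $\Spc$ is the $\infty$-category of spaces. Localisations, and limits and colimits of spaces, are taken in the $\infty$-categorical sense. A map of spaces is \emph{$k$-connected} if its fibres are $(k-1)$-connected; thus $0$-connected means surjective on $\pi_0$. We write $\Delta_p$ for the ordinal $\{0<\dots<p\}$ and for the simplicial set it represents, $\ul p$ for its set of elements, and $\cDelta$ for the category of these ordinals.

\section{Preliminaries on skeleta and truncations}

\begin{paragr}\label{par:ncat}
The category $\nCat n$ is locally finitely presentable and cartesian closed. We denote by $\cA_n$ its essentially small full subcategory of finitely presentable objects. For finite $k$, the inclusion $\nCat k\to\nCat\omega$ has a left adjoint $\tau_k$ and a right adjoint $\sigma_k$, and $\sigma_k$ has itself a right adjoint. We have $\sigma_0=\Ob$ and $\tau_0=\pi_0$. The functors $\sigma_{k+1}$ and $\tau_{k+1}$ keep the objects and apply $\sigma_k$ and $\tau_k$ to the $\omega$-categories $C(x,y)$ of morphisms. As endofunctors of $\nCat\omega$, all these functors preserve colimits and finite products.
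\end{paragr}

\begin{paragr}
The Street nerve~\cite{Street} of an $\omega$-category $C$ is the simplicial set $NC$ with $N_qC=\Hom(\cO_q,C)$, where $\cO_q$ is the $q$-th oriental. It extends the usual nerve of categories. We write $B\colon\nCat\omega\to\Spc$ for its homotopy type. The orientals are connected and finitely presentable, so $B$ preserves coproducts and filtered colimits. It also preserves finite products.

Let $S_\bullet C$ be the simplicial $\omega$-category given by
\[
 S_pC=\coprod_{x\in(\Ob C)^{p+1}}S_pC(x),\qquad S_pC(x)=C(x_0,x_1)\times\dots\times C(x_{p-1},x_p).
\]
\end{paragr}

\begin{thm}[Ara--Maltsiniotis]\label{thm:AM}
The simplicial set $NC$ and the diagonal of the bisimplicial set $NS_\bullet C$ are related by a natural zig-zag of weak equivalences. Hence $BC\simeq\colim_{p\in\cDelta^{\mathrm{op}}}BS_pC$, naturally in $C$.
\end{thm}

\begin{proof}
See Section~3 of~\cite{Nerves}.
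\end{proof}

\begin{paragr}\label{par:theta}
For a connected $\omega$-category $\theta$, let $[\theta,C]$ be the ordinary category with the objects of $C$ and with $\Hom(\theta,C(x,y))$ as set of arrows from $x$ to $y$. Reading $NS_\bullet C$ in the other direction gives a natural equivalence
\begin{equation}\label{eq:levelwise}
 BC\simeq\colim_{q\in\cDelta^{\mathrm{op}}}B[\cO_q,C].
\end{equation}
We shall also use the following case of~\cite[Lemma~2.4]{ERW}: a map of simplicial spaces which is an equivalence in degree $0$ and $k$-connected in every degree has a $(k+1)$-connected colimit.
\end{paragr}

\begin{prop}\label{prop:conn}
For every $\omega$-category $C$ and every $k\ge0$, the map $B\sigma_kC\to BC$ is $k$-connected and the map $BC\to B\tau_kC$ is $(k+1)$-connected.
\end{prop}

\begin{proof}
For $k=0$ this says that $\Ob C\to\pi_0BC$ is onto and that $\pi_0BC=\pi_0C$. Since $S_p\sigma_{k+1}=\sigma_kS_p$ and $S_p\tau_{k+1}=\tau_kS_p$, the inductive step follows from Theorem~\ref{thm:AM} and the previous paragraph.
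\end{proof}

\begin{paragr}\label{par:levels}
For $1\le n\le\omega$, let $J_n$ be the linearly ordered set of symbols
\[
 s_0<s_1<\dots<m<\dots<t_2<t_1 ,
\]
in which $s_k$ occurs for $0\le k<n$ and $t_k$ for $1\le k<n$. Let $J_n^+$ be obtained by adding a greatest element $t_0$, and put $J_0^+=\{m\}$. We call these symbols \emph{levels}, and we set
\[
 C_{s_k}=\sigma_kC,\qquad C_m=C,\qquad C_{t_k}=\tau_kC .
\]
The level $t_0$ will only be needed for an induction in Section~\ref{sec:density}.

Let $L\subset J_n^+$ contain $m$. A diagram $X\colon L\to\Spc$ is \emph{admissible} if $X(s_k)\to X(m)$ is $k$-connected whenever $s_k\in L$, and $X(m)\to X(t_k)$ is $(k+1)$-connected whenever $t_k\in L$. These conditions are accessible and stable under colimits. Admissible diagrams therefore form a presentable $\infty$-category $\cE_L$, in which colimits are computed levelwise. By Proposition~\ref{prop:conn} we have a functor
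\[
 \Phi_L\colon\nCat n\to\cE_L,\qquad C\mapsto(BC_j)_{j\in L},
\]
which preserves coproducts, filtered colimits and finite products. We write $\Phi_n,\cE_n$ when $L=J_n$, and $\Phi_n^+,\cE_n^+$ when $L=J_n^+$.

For $L\subset J_n$, the functor $\Phi_L$ takes its values in the full subcategory $\cF_L\subset\cE_L$ of those $X$ for which $X(s_0)$ is discrete. If $s_0\notin L$, we put $\cF_L=\cE_L$.
\end{paragr}

\begin{lemma}\label{lemma:restriction}
Let $m\in L\subset J_n$. The restriction $\cE_n\to\cE_L$ has a fully faithful right adjoint, and $\cF_L$ is a reflective subcategory of $\cE_L$.
\end{lemma}

\begin{proof}
We first forget the levels $s_k$ outside $L$. Right Kan extension fills such a level with the value at the next remaining level. It preserves admissibility, so it gives a fully faithful right adjoint. We then forget the levels $t_k$ outside $L$. Left Kan extension fills such a level with the value at the preceding remaining level, and gives in the same way a fully faithful left adjoint. This second restriction preserves colimits, so it also has a right adjoint, which is fully faithful because the left adjoint is.

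If $s_0\in L$, the reflection sends $X$ to its pushout along the map of constant diagrams $X(s_0)\to\pi_0X(s_0)$.
\end{proof}

\section{An abstract Illusie--Quillen theorem for dense functors}

\begin{paragr}\label{par:dense}
Let $\cA$ be a small category, $\cD$ a cocomplete and locally small $\infty$-category, and $\phi\colon\cA\to\cD$ a functor. It induces an adjunction $\phi_!\dashv\phi^*$ between presheaves of spaces on $\cA$ and $\cD$, where $\phi^*X=\Map(\phi-,X)$. The functor $\phi$ is \emph{dense} if $\phi^*$ is fully faithful, that is, if the counit
\[
 \phi_!\phi^*X\simeq\colim_{\cA/X}\phi A\longrightarrow X
\]
is always an equivalence. Here $\cA/X$ is the $\infty$-category of pairs $(A,\phi A\to X)$. We need two formal properties.
\begin{enumerate}
\item[(D1)] If $u\colon\cB\to\cA$ is a functor between small categories and $\phi$ is the left Kan extension of $\phi u$ along $u$, then $\phi$ is dense if and only if $\phi u$ is.
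\item[(D2)] If $\phi$ is dense and $r\colon\cD\to\cD'$ has a fully faithful right adjoint, then $r\phi$ is dense.
\end{enumerate}
The first is the transitivity of Kan extensions, as $\phi_!\phi^*$ is the left Kan extension of $\phi$ along itself. The second holds because $(r\phi)^*$ is a composite of fully faithful functors.
\end{paragr}

\begin{paragr}\label{par:setting}
In this section $\cM$ is a locally presentable category and $\Phi\colon\cM\to\cD$ is a functor preserving the initial object and filtered colimits. Let $W$ be the class of morphisms inverted by $\Phi$. We suppose given a set $I$ of morphisms of $\cM$, a class $\cM^\circ$ of objects containing the initial object and closed under filtered colimits, and a functor $u\colon\cB\to\cM$ with $\cB$ small, subject to the following conditions.
\begin{enumerate}
\item[(a)] If $K\to K'$ is in $I$ and $K\to C$ is a morphism with $C\in\cM^\circ$, then $C\amalg_KK'$ is in $\cM^\circ$ and $\Phi$ preserves this pushout.
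\item[(b)] The morphisms with the right lifting property with respect to $I$ are in $W$.
\item[(c)] The functor $\Phi$ is the left Kan extension of $\Phi u$ along $u$.
\end{enumerate}
We call \emph{cellular} the transfinite composites of pushouts of elements of $I$.
\end{paragr}

\begin{lemma}\label{lemma:cellular}
Let $A\to A'$ be cellular and let $A\to C$ be a morphism, with $A$ and $C$ in $\cM^\circ$. Then $A'$ and $C\amalg_AA'$ are in $\cM^\circ$, and $\Phi$ preserves this pushout.
\end{lemma}

\begin{proof}
If $A'=A\amalg_KK'$ with $K\to K'$ in $I$, apply (a) to $K\to A$ and to $K\to C$, and use the pasting law for pushouts. The general case follows by transfinite induction, since $\Phi$ preserves filtered colimits.
\end{proof}

\begin{thm}\label{thm:abstract}
The functor $\bar\Phi\colon\cM[W^{-1}]\to\cD$ induced by $\Phi$ is an equivalence if and only if $\Phi u$ is dense. In that case, for every replete full subcategory $\cD'\subset\cD$, the functor $\Phi^{-1}(\cD')[W^{-1}]\to\cD'$ is also an equivalence.
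\end{thm}

\begin{proof}
Let $\gamma\colon\cM\to\cH=\cM[W^{-1}]$ be the localisation functor. Let $\cM^c$ be the full subcategory of the objects $C$ such that $\varnothing\to C$ is cellular. By the small object argument and (b), every morphism factors functorially as a cellular morphism followed by an element of $W$. In particular $\cM^c[W^{-1}]\simeq\cH$.

By Lemma~\ref{lemma:cellular}, the restriction of $\Phi$ to $\cM^c$ preserves pushouts along cellular morphisms. It thus preserves finite coproducts, and hence all coproducts. It follows that $\cM^c$, with the cellular morphisms as cofibrations, is a category of cofibrant objects in which cofibrations and trivial cofibrations are stable under coproducts. For such a category, the duals of the results of~\cite[\S\S7.2, 7.5 and 7.7]{Cisinski} give the following: the localisation is cocomplete; each of its morphisms is equivalent to the image of a morphism of the category; and a functor which inverts $W$ and preserves coproducts and pushouts along cofibrations induces a colimit-preserving functor. Thus $\cH$ is cocomplete, and $\bar\Phi$ is conservative and preserves colimits.

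Suppose that $\Phi u$ is dense, and set $G=(\gamma u)_!(\Phi u)^*\colon\cD\to\cH$. Then $\bar\Phi G\simeq(\Phi u)_!(\Phi u)^*\simeq 1_{\cD}$. On the other hand, for $C$ in $\cM$ we have natural morphisms
\[
 \gamma C\xleftarrow{\ \alpha\ }(\gamma u)_!\Hom(u-,C)\xrightarrow{\ \beta\ }G\Phi C .
\]
By (c), $\bar\Phi\alpha$ is an equivalence. It is the composite of $\bar\Phi\beta$ with the counit at $\Phi C$, so $\bar\Phi\beta$ is an equivalence too. Hence $\alpha$ and $\beta$ are equivalences. This gives $G\bar\Phi\gamma\simeq\gamma$, and therefore $G\bar\Phi\simeq1_{\cH}$.

Conversely, suppose that $\bar\Phi$ is an equivalence. Then restriction of presheaves along $\Phi$ is fully faithful. By (c), $\Map(\Phi-,Y)$ is the right Kan extension of $(\Phi u)^*Y$. Hence
\[
 \Map(X,Y)\simeq\Map\bigl(\Map(\Phi-,X),\Map(\Phi-,Y)\bigr)\simeq\Map\bigl((\Phi u)^*X,(\Phi u)^*Y\bigr),
\]
and $\Phi u$ is dense.

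For the last assertion we may replace $\Phi^{-1}(\cD')$ by $\cM'=\cM^c\cap\Phi^{-1}(\cD')$. In both $\cM'$ and $\cM^c$, trivial cofibrations are stable under composition and pushout, and mapping cylinders show that inverting them inverts $W$. By~\cite[\S7.2]{Cisinski}, the space of maps from $C$ to $D$ in either localisation is the colimit of the sets $\Hom(C,D')$ over the trivial cofibrations $D\to D'$. Thus $\cM'[W^{-1}]\to\cH$ is fully faithful, and its essential image corresponds to $\cD'$.
\end{proof}

\section{Homotopy pushouts of strict \texorpdfstring{$n$}{n}-categories}

In this section we exhibit two kinds of pushouts preserved by $\Phi_n$, for $1\le n\le\omega$.

\begin{paragr}
We say that an $\omega$-category $C$ is \emph{well-pointed} if, for every object $x$, the connected component of $1_x$ in $C(x,x)$ is the terminal $\omega$-category. Equivalently, a cell whose $1$-dimensional source or target is an identity is an iterated identity of an object. This property is stable under filtered colimits and under the functors $\sigma_k$ and $\tau_k$.
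\end{paragr}

\begin{paragr}\label{par:dwyer}
An inclusion of posets $P\subset Q$ is a \emph{Dwyer map} if $P$ is downward closed, and there are an upward closed subset $V\supset P$ and an order-preserving retraction $r\colon V\to P$ with $r(v)\le v$ for all $v\in V$.

For $d\ge0$, let $Q_d$ be the poset of non-empty chains of non-empty subsets of $\ul d$, and let $P_d$ consist of the chains in which $\ul d$ does not occur. The nerve of $P_d\subset Q_d$ is $\Sd^2\partial\Delta_d\to\Sd^2\Delta_d$. This inclusion is a Dwyer map: take for $V$ all the chains except $\{\ul d\}$, and let $r$ delete $\ul d$.
\end{paragr}

The next proposition adapts~\cite[Proposition~4.3]{ThomasonCat}.

\begin{prop}\label{prop:dwyer}
Let $P\subset Q$ be a Dwyer map, let $A$ and $C$ be $n$-categories and let $A\times P\to C$ be an $n$-functor. Then $\Phi_n\colon\nCat n\to\cE_n$ preserves the pushout $D=C\amalg_{A\times P}(A\times Q)$. If $A$ and $C$ are well-pointed, so is $D$.
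\end{prop}

\begin{proof}
Put $U=Q\smallsetminus P$. The characteristic maps $Q\to\Delta_1$ of $U$ and $V$ are constant on $P$, so they extend to functors $D\to\Delta_1$ which are constant on $C$. Taking the fibre over $1$ is a functor $\nCat\omega/\Delta_1\to\nCat\omega$ which preserves colimits; indeed, its right adjoint adds a strict initial object over $0$. Dually, so does taking the fibre over $0$. It follows that $C$, $A\times U$ and $D_V=C\amalg_{A\times P}(A\times V)$ are full subcategories of $D$, and that the last two are cosieves with intersection $A\times(U\cap V)$. Every object of $D$ lies in $C$ or in $A\times U$, which proves the second assertion.

At the level $s_0$ we have a pushout of sets along an injection, which is a pushout of spaces. For the other $j\in J_n$, the functor $(-)_j$ preserves colimits and finite products and fixes posets. It is thus enough to treat the level $m$.

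Every object of an oriental receives a $1$-cell from the object $0$. A simplex of $ND$ therefore lies in any cosieve containing its first vertex, and so
\[
 ND=ND_V\amalg_{N(A\times(U\cap V))}N(A\times U).
\]
The same formula holds with $A\times Q$ and $A\times V$ in place of $D$ and $D_V$. Hence $ND$ is the pushout of $ND_V$ along the monomorphism $N(A\times V)\to N(A\times Q)$.

It remains to see that $A\times P\to A\times V$ and $C\to D_V$ induce weak equivalences on nerves. The inequality $r(v)\le v$ defines a homotopy $V\times\Delta_1\to V$ from $r$ to the identity, constant on $P$. As $-\times\Delta_1$ preserves pushouts, it extends to a homotopy $D_V\times\Delta_1\to D_V$ constant on $C$. Both inclusions thus become deformation retracts after applying $N$.
\end{proof}

\begin{paragr}\label{par:words}
Let $\nabla\colon\{0,1\}\to\{0\}$ be the map of discrete categories. A pushout along $\nabla$ identifies two objects. Let $K$ be an ordinary category and let $K'$ be obtained by identifying two distinct objects $x$ and $y$. The non-identity arrows of $K'$ are in bijection with the \emph{reduced words}, that is, the sequences $(f_1,\dots,f_r)$, $r\ge1$, of non-identity arrows $f_i\colon a_i\to b_i$ of $K$ such that $\{b_i,a_{i+1}\}=\{x,y\}$ for all $i<r$ (see~\cite[Chapter~8]{Higgins}). We regard the identities as words of length $0$.

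Identifying objects is a classical way of producing monoids with a given classifying space (see~\cite{Fiedorowicz}). The filtration used below is a collapsing argument in the style of~\cite{KBrown}.
\end{paragr}

\begin{prop}\label{prop:identify}
Let $x\ne y$ be objects of a well-pointed $n$-category $C$. Then the pushout $C'$ of $\nabla$ along $(x,y)$ is well-pointed and is preserved by $\Phi_n\colon\nCat n\to\cE_n$.
\end{prop}

\begin{proof}
Consider first an ordinary category $K$. The simplicial set $NK/(x=y)$ embeds in $NK'$. Let $Z_r$ be its union with the simplices whose successive arrows have total length at most $r$. These are simplicial subsets exhausting $NK'$, and $Z_1=NK/(x=y)$.

Take a non-degenerate simplex of $Z_r$ which is not in $Z_{r-1}$, with $r\ge2$. Concatenating its words gives an $r$-simplex $w=(f_1,\dots,f_r)$ of $NK'$. Let $H\subset\ul r$ consist of $0$, $r$ and the $i$ such that $f_i$ and $f_{i+1}$ are composable in $K$. Then $H\ne\ul r$. The non-degenerate simplices with concatenation $w$ are exactly the faces of $w$ spanned by the subsets containing $H$. They are pairwise distinct and not in $Z_{r-1}$, while all the other faces are in $Z_{r-1}$. So $Z_r$ is obtained from $Z_{r-1}$ by attaching, for each such $w$, a copy of $\Delta_r$ along $\bigcup_{i\in H}\partial_i\Delta_r$. This union is a cone with apex any vertex outside $H$, hence is contractible. Therefore $NK/(x=y)\to NK'$ is a weak equivalence.

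We now turn to $C$. Let $\bar C(a,b)$ be $C(a,b)$ if $a\ne b$, and the complement of the component $\{1_a\}$ if $a=b$. For $a',b'$ in $\Ob C/(x=y)$, consider
\[
 C''(a',b')=\coprod\bar C(a_1,b_1)\times\dots\times\bar C(a_r,b_r).
\]
The coproduct runs over the sequences with $a_1$ over $a'$, $b_r$ over $b'$ and $\{b_i,a_{i+1}\}=\{x,y\}$, and includes the empty sequence when $a'=b'$. For connected $\theta$, paragraph~\ref{par:words} identifies $\Hom(\theta,C''(a',b'))$ with the set of arrows from $a'$ to $b'$ in $[\theta,C]'$, naturally in $\theta$.

Every $\omega$-category is a coproduct of connected ones. By the Yoneda lemma, the compositions of the categories $[\theta,C]'$ thus make $C''$ an $\omega$-category with $[\theta,C'']=[\theta,C]'$. For the same reason, an $\omega$-functor $C''\to D$ is a family of functors $[\theta,C]'\to[\theta,D]$ natural in $\theta$. Hence $C''$ is the pushout $C'$. It is visibly well-pointed, and the first part of the proof and~\eqref{eq:levelwise} show that $B$ preserves this pushout. Applying this to the well-pointed $\omega$-categories $C_j$ gives the result at every level.
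\end{proof}

\section{Strict \texorpdfstring{$n$}{n}-categories model filtered homotopy types}

\emph{In this section we fix $n$ with $1\le n\le\omega$, and a subset $L\subset J_n$ containing $m$.}

\begin{paragr}\label{par:wreath}
For an $(n-1)$-category $A$, let $\Delta_p\wr A$ be the $n$-category with set of objects $\ul p$, whose $(n-1)$-category of morphisms from $i$ to $i'$ is $A^{i'-i}$ if $i\le i'$ and is empty otherwise. Composition is concatenation. It is well-pointed, and
\[
 \Hom(\Delta_p\wr A,C)=\coprod_{x\in(\Ob C)^{p+1}}\Hom(A,S_pC(x)).
\]
This formula makes it functorial in $\Delta_p$ and $A$, and shows that it is finitely presentable when $A$ is. We get a functor
\[
 u\colon\cDelta\times\cA_{n-1}\to\cA_n\subset\nCat n,\qquad(\Delta_p,A)\mapsto\Delta_p\wr A .
\]
Let $I_L$ be the set of the inclusions
\[
 (\Delta_p\wr A)\times P_d\longrightarrow(\Delta_p\wr A)\times Q_d,\qquad p,d\ge0,\quad A\in\cA_{n-1},
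\]
with one $A$ in each isomorphism class, together with $\nabla$ if $s_0\in L$. Let $W_L$ be the class of $n$-functors $f$ such that $N(f_j)$ is a weak equivalence for all $j\in L$.
\end{paragr}

The proof of the following theorem occupies the next section, and does not use the rest of the present one.

\begin{thm}\label{thm:density}
The functor $\Phi_n\colon\nCat n\to\cE_n$ is the left Kan extension of $\Phi_nu$ along $u$, and $\Phi_nu$ is dense.
\end{thm}

\begin{prop}\label{prop:rlp}
An $n$-functor $f\colon C\to D$ with the right lifting property with respect to $I_L$ belongs to $W_L$.
\end{prop}

\begin{proof}
If $s_0\in L$, lifting against $\varnothing\to\Delta_0$ and $\nabla$ shows that $f$ is bijective on objects.

Let $j\ne s_0$ and put $F(C)=BC_j$. Consider the simplicial $n$-category $C^{\Delta_\bullet}$ of cartesian exponentials. A contraction $\Delta_q\times\Delta_1\to\Delta_q$ exhibits $C$ as a deformation retract of $C^{\Delta_q}$. As $F$ preserves finite products and $F(\Delta_1)$ is contractible, $F(C)\to F(C^{\Delta_q})$ is an equivalence. By the first part of Theorem~\ref{thm:density}, we obtain natural equivalences
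\[
 F(C)\simeq\colim_qF(C^{\Delta_q})\simeq(Fu)_!\bigl(\colim_q\Hom(u-,C^{\Delta_q})\bigr).
\]
For an $n$-category $K$, the simplicial set $\Hom(K,C^{\Delta_\bullet})$ is the nerve of the category $\sigma_1(C^K)$. If $K=\Delta_p\wr A$, the functor $\sigma_1(f^K)$ has the right lifting property with respect to all the $P_d\subset Q_d$. This means that $\Ex^2N\sigma_1(f^K)$ is a trivial fibration, so $N\sigma_1(f^K)$ is a weak equivalence. Hence $F(f)$ is an equivalence.
\end{proof}

\begin{thm}\label{thm:main}
For every $1\le n\le\omega$ and every set of levels $L\subset J_n$ containing $m$, the Street nerves of the skeleta and truncations indexed by $L$ induce an equivalence of $\infty$-categories
\[
 \nCat n[W_L^{-1}]\xrightarrow{\ \simeq\ }\cF_L .
\]
\end{thm}

\begin{proof}
We apply Theorem~\ref{thm:abstract} to $\Phi_L\colon\nCat n\to\cF_L$, with the set $I_L$, the class of well-pointed $n$-categories and the functor $u$. Note that a colimit diagram of $\cE_L$ which lies in $\cF_L$ is a colimit diagram of $\cF_L$.

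Propositions~\ref{prop:dwyer} and~\ref{prop:identify} give condition~(a), except for a pushout of $\nabla$ along a map $(x,x)\colon\{0,1\}\to C$. This pushout is $C$. For $X$ in $\cF_L$, the map $\Map(\Phi_L\nabla,X)$ is the diagonal of the set $X(s_0)$, which is a monomorphism. So $\Phi_L\nabla$ is an epimorphism of $\cF_L$, and this pushout is preserved as well. Condition~(b) is Proposition~\ref{prop:rlp}, and condition~(c) follows from the first part of Theorem~\ref{thm:density}. Finally, $\Phi_Lu$ is dense by the second part of that theorem, Lemma~\ref{lemma:restriction} and (D2).
\end{proof}

\begin{coro}
Strict $\omega$-categories, localised at the $\omega$-functors inducing weak equivalences on the nerves of all skeleta, are equivalent to the $\infty$-category of sequences of spaces $X_0\to X_1\to\cdots$ with $X_0$ discrete and $X_k\to X_{k+1}$ $k$-connected for all $k$. In particular, the skeletal filtration of any CW complex is equivalent to $(B\sigma_kC)_{k\ge0}$ for some strict $\omega$-category $C$.
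\end{coro}

\begin{proof}
Take $L=\{s_0,s_1,\dots\}\cup\{m\}$. A diagram on $L$ is admissible exactly when each map $X(s_k)\to X(s_{k+1})$ is $k$-connected and $X(m)$ is the colimit of the $X(s_k)$.
\end{proof}

\begin{coro}\label{coro:loops}
Let $n$ be finite. The strict $n$-categories $C$ such that $B\sigma_kC$ is contractible for all $k<n$, localised at the $n$-functors whose Street nerve is a weak equivalence, are equivalent to the $\infty$-category of pointed $(n-1)$-connected spaces.
\end{coro}

\begin{proof}
Take $L=\{s_0,\dots,s_{n-1},m\}$ and apply the last assertion of Theorem~\ref{thm:abstract} to the diagrams of the form $*\to\dots\to*\to X$.
\end{proof}

\begin{thm}\label{thm:model}
If $s_0\notin L$, then $\nCat n$ has a left proper combinatorial model structure with weak equivalences $W_L$ and generating cofibrations $I_L$; it presents $\cF_L$. If $s_0\in L$ and $n\ge2$, no left proper model structure on $\nCat n$ has $W_L$ as its weak equivalences.
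\end{thm}

\begin{proof}
Suppose $s_0\notin L$. By Smith's theorem in the form of~\cite[Proposition~A.2.6.13]{HTT}, three properties suffice. First, $W_L$ must be a perfect class. It is one, being the preimage of the levelwise weak equivalences of diagrams of simplicial sets under a functor preserving filtered colimits~\cite[Corollary~A.2.6.12]{HTT}. Second, $W_L$ must be stable under pushout along pushouts of elements of $I_L$. This follows from Proposition~\ref{prop:dwyer}, whose first assertion holds for every $C$. The third property is Proposition~\ref{prop:rlp}.

Now let $s_0\in L$ and $n\ge2$, and assume that there is a left proper model structure. Factor $\nabla$ as a cofibration $\{0,1\}\to E$ followed by a weak equivalence; then $E$ has one object. Let $K$ be the $2$-category with one object, one $1$-cell and $\Z$ as monoid of $2$-cells, so that $BK=K(\Z,2)$. The pushout $D=(K\amalg K)\amalg_{\{0,1\}}E$ is a homotopy pushout. By Theorem~\ref{thm:main}, the map $BK\vee BK\to BD$ is therefore an equivalence. But $D$ has one object, so the Eckmann--Hilton argument factors $K\amalg K\to D$ through $K\times K$. This is absurd, since $\pi_3(BK\vee BK)\cong\Z$ and $\pi_3(BK\times BK)=0$.
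\end{proof}

\begin{remark}\label{rem:adc}
The analogue of Theorem~\ref{thm:main} for augmented directed complexes fails. Let $K$ be such a complex, with submonoids $K_i^*$ of positive chains, and let $\nu K$ be the associated $\omega$-category~\cite{Steiner}, whose Street nerve is the nerve of $K$ used in~\cite{Gagna}. Suppose that $B\sigma_1\nu K$ is contractible. Sending a $1$-cell to its $1$-chain is a functor from $\sigma_1\nu K$ to the group $K_1$, and it factors through the fundamental groupoid. Parallel $1$-cells thus have the same chain, and so are equal. It follows that $\sigma_2\nu K$ is the product of $\sigma_1\nu K$ with the $2$-category having one object, one $1$-cell and $K_2^*\cap\ker d$ as monoid of $2$-cells. Hence $B\sigma_2\nu K$ is an $H$-space. The diagram $*\to S^2$, which is of the form $B\sigma_1C\to BC$ for some $2$-category $C$, does not come from any augmented directed $2$-complex.
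\end{remark}

\section{The density theorem}\label{sec:density}

We now prove Theorem~\ref{thm:density}. We first describe $\cE_n$ by means of simplicial objects of $\cE_{n-1}^+$, which allows an induction on $n$.

\begin{paragr}\label{par:rho}
Let $1\le n\le\omega$. Put $\cV=\cE_{n-1}^+$ and $\phi=\Phi_{n-1}^+$, and identify spaces with the constant diagrams in $\cV$. Raising indices by one gives an isomorphism $j\mapsto j'$ from $J_{n-1}^+$ to $J_n\smallsetminus\{s_0\}$, with $m'=m$.

Let $\cP$ be the $\infty$-category of simplicial objects $Z$ of $\cV$ such that $Z_0$ is constant. It is closed under colimits in $\Fun(\cDelta^{\mathrm{op}},\cV)$. We define $\rho\colon\cP\to\cE_n$ by
\[
 (\rho Z)(s_0)=Z_0,\qquad(\rho Z)(j')=\colim_pZ_p(j).
\]
This diagram is admissible by paragraph~\ref{par:theta}. Since $S_p(C_{j'})=(S_pC)_j$, Theorem~\ref{thm:AM} gives a natural equivalence
\begin{equation}\label{eq:rho}
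 \Phi_nC\simeq\rho(\phi S_\bullet C).
\end{equation}
\end{paragr}

\begin{lemma}\label{lemma:cech}
The functor $\rho$ has a fully faithful right adjoint.
\end{lemma}

\begin{proof}
For $X$ in $\cE_n$, let $Z(j)$ be the \v Cech nerve of $X(s_0)\to X(j')$. The fibres of $Z_p(j)\to X(s_0)^{p+1}$ are products of $p$ path spaces of $X(j')$. Passing to path spaces lowers the connectivity of a map by at most one, so $Z$ belongs to $\cP$. The \v Cech nerve is a relative $0$-coskeleton, and its universal property says that $X\mapsto Z$ is right adjoint to $\rho$. Admissibility implies that every map $X(s_0)\to X(j')$ is surjective on $\pi_0$. Hence $X(j')$ is the colimit of $Z(j)$, and the counit is an equivalence.
\end{proof}

\begin{paragr}\label{par:DeltaV}
For $V$ in $\cV$, let $\Delta_p[V]$ be the pushout of the diagram of simplicial objects
\[
 \Delta_p\times V\longleftarrow\ul p\times V\longrightarrow\ul p .
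\]
It belongs to $\cP$. For $Z$ in $\cP$ and a point $x$ of the space $Z_0^{p+1}$, let $Z_{p,x}\in\cV$ be the fibre of $Z_p\to Z_0^{p+1}$ at $x$. Then the fibre at $x$ of $\Map(\Delta_p[V],Z)\to Z_0^{p+1}$ is $\Map(V,Z_{p,x})$.

For an $(n-1)$-category $A$, we have
\[
 S_q(\Delta_p\wr A)=\coprod_{0\le i_0\le\dots\le i_q\le p}A^{i_q-i_0}.
\]
The diagonals of $A$ define a map $\Delta_p[\phi A]\to\phi S_\bullet(\Delta_p\wr A)$, natural in $\Delta_p$ and $A$.
\end{paragr}

\begin{lemma}\label{lemma:wreath}
The induced map $\rho\Delta_p[\phi A]\to\Phi_n(\Delta_p\wr A)$ is an equivalence. In particular, $B(\Delta_p\wr A)$ is naturally equivalent to the join $\ul p*BA$.
\end{lemma}

\begin{proof}
Put $V=\phi A$, and filter $\phi S_\bullet(\Delta_p\wr A)$ by the condition $i_q-i_0\le\ell$. The stage $\ell=1$ is constructed like $\Delta_p[V]$, with the spine of $\Delta_p$ in place of $\Delta_p$. As the spine is contractible and contains all the vertices, $\rho$ inverts the map from this stage to $\Delta_p[V]$. For $\ell\ge2$, the stage $\ell$ is obtained from the preceding one by attaching copies of $\Delta_\ell\times V^\ell$ along $(\partial_0\Delta_\ell\cup\partial_\ell\Delta_\ell)\times V^\ell$. This union of two faces is contractible and contains all the vertices, so $\rho$ inverts these attachments too. We conclude by~\eqref{eq:rho}.
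\end{proof}

In the next lemma, $\phi_!$ refers to the restriction of $\phi$ to $\cA_{n-1}$, and $\delta\colon\cDelta\times\cA_{n-1}\to\cP$ is the functor $(\Delta_p,A)\mapsto\Delta_p[\phi A]$. Thus $\rho\delta\simeq\Phi_nu$.

\begin{lemma}\label{lemma:coend}
Let $Z$ be in $\cP$ and let $R\to\delta^*Z$ be a map of presheaves. For $x$ in $Z_0^{p+1}$, let $R_{p,x}$ be the fibre at $x$ of $R(\Delta_p,-)\to Z_0^{p+1}$, a presheaf on $\cA_{n-1}$. Suppose that, for all $p$ and $x$, the space $R_{p,x}(\varnothing)$ is contractible and $\phi_!R_{p,x}\to Z_{p,x}$ is an equivalence. Then $\delta_!R\to Z$ is an equivalence.
\end{lemma}

\begin{proof}
The object $\delta_!R$ is the pushout of a diagram $Y\leftarrow Y'\to Y''$, whose terms are the colimits weighted by $R$ of the functors $\Delta_p\times\phi A$, $\ul p\times\phi A$ and $\ul p$. By the co-Yoneda lemma, $Y_p\simeq\phi_!R(\Delta_p,-)$. The map $Y_p\to Z_p$ is the colimit over $x\in Z_0^{p+1}$ of the maps $\phi_!R_{p,x}\to Z_{p,x}$, so $Y\to Z$ is an equivalence.

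Since $\ul p=\Hom(\Delta_0,\Delta_p)$, the simplicial objects $Y'$ and $Y''$ are constant, with values $\phi_!R(\Delta_0,-)$ and $\colim R(\Delta_0,-)$. The latter is $R(\Delta_0,\varnothing)$, because $\varnothing$ is initial in $\cA_{n-1}$. The map $Y'\to Y''$ is thus the colimit over $x\in Z_0$ of the maps $\phi_!R_{0,x}\to R_{0,x}(\varnothing)$. These are maps between terminal objects. Hence $Y'\to Y''$ is an equivalence, and so is $Y\to\delta_!R$.
\end{proof}

\begin{prop}\label{prop:step}
The functor $\Phi_n$ is the left Kan extension of $\Phi_nu$ along $u$. If the restriction of $\Phi_{n-1}^+$ to $\cA_{n-1}$ is dense, then $\Phi_nu$ and the restriction of $\Phi_n$ to $\cA_n$ are dense.
\end{prop}

\begin{proof}
For an $n$-category $C$, take $Z=\phi S_\bullet C$ and $R=\Hom(u-,C)$. By paragraph~\ref{par:wreath}, $R_{p,x}=\Hom(-,S_pC(x))$. The hypotheses of Lemma~\ref{lemma:coend} hold, because $S_pC(x)$ is the filtered colimit of the finitely presentable objects over it and $\phi$ preserves filtered colimits. Applying $\rho$, we find that $(\Phi_nu)_!R\to\Phi_nC$ is an equivalence. This is the first assertion.

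Now take any $Z$ in $\cP$ and $R=\delta^*Z$. By paragraph~\ref{par:DeltaV}, $R_{p,x}=\phi^*Z_{p,x}$. If $\phi$ is dense on $\cA_{n-1}$, Lemma~\ref{lemma:coend} shows that $\delta$ is dense. Then $\rho\delta\simeq\Phi_nu$ is dense by Lemma~\ref{lemma:cech} and (D2), and the last claim follows from (D1).
\end{proof}

To continue the induction we must add the level $t_0$. This is the step which accounts for the truncations.

\begin{prop}\label{prop:t0}
Let $1\le n<\omega$. If the restriction of $\Phi_n$ to $\cA_n$ is dense, so is the restriction of $\Phi_n^+$ to $\cA_n$.
\end{prop}

\begin{proof}
Let $\cA\subset\cA_n$ be the full subcategory of connected objects. For $A$ in $\cA_n$, each component of the category of objects of $\cA$ over $A$ has a terminal object, namely a component of $A$. Since $\Phi_n$ and $\Phi_n^+$ preserve coproducts, (D1) allows us to replace $\cA_n$ by $\cA$ in both the hypothesis and the conclusion.

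Let $X$ be in $\cE_n^+$. It maps to the constant diagram $X(t_0)$, and it is the colimit over $t\in X(t_0)$ of the fibres $X_t$, which are admissible. For $A$ in $\cA$, the space $(\Phi_n^+A)(t_0)$ is a point. So $\Map(\Phi_n^+A,X)$ maps to $X(t_0)$ with fibres $\Map(\Phi_n^+A,X_t)$. The counit at $X$ is therefore the colimit of the counits at the $X_t$, and we may assume that $X(t_0)$ is a point.

Let $Y$ be the restriction of $X$ to $J_n$. Then $\cA/X\simeq\cA/Y$, so the counit at $X$ is an equivalence at the levels in $J_n$, by hypothesis. At the level $t_0$, we have to show that $\cA/Y$ is weakly contractible. By admissibility, $Y(j)$ is connected for $j\ne s_0$ and $Y(s_0)$ is not empty. We fix a point $y$ of $Y(s_0)$.

For a finite set $F$, let $Q(F)$ be the poset with an element $v$ and two elements $i,\bar\imath$ for each $i\in F$, ordered by $i<\bar\imath>v$. It is functorial in $F$, and $F\subset Q(F)$ is a Dwyer map. For $z$ in $Y(s_0)$, let $\Pi(z)$ be the space of maps $\Phi_nQ(\{0\})\to Y$ sending $0$ to $z$ and $v$ to $y$. The diagram $\Phi_nQ(\{0\})$ has three points at the level $s_0$ and is contractible at the others. As $Y$ is connected at the level following $s_0$, the space $\Pi(z)$ is not empty.

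Let $\cC$ be the category of triples $(A,\Delta_q,a)$, with $A$ in $\cA$ and $a\colon\ul q\to\Ob A$. Its morphisms are the pairs of morphisms of $\cA$ and $\cDelta$ compatible with the maps $a$. To such a triple we associate the object $A_a=A\amalg_{\ul q}Q(\ul q)$ of $\cA$. By Proposition~\ref{prop:dwyer}, $\Phi_n$ preserves this pushout. Moreover, $\Phi_nQ(\ul q)$ is the wedge at $v$ of $q+1$ copies of $\Phi_nQ(\{0\})$. Given $f\colon\Phi_nA\to Y$, the space of its extensions to $\Phi_nA_a$ sending $v$ to $y$ is thus
\begin{equation}\label{eq:extensions}
 \Pi(fa(0))\times\dots\times\Pi(fa(q)).
\end{equation}

Let $\cK$ be the $\infty$-category of objects of $\cC$ equipped with a map $\Phi_nA_a\to Y$ sending $v$ to $y$. Let $\pi\colon\cK\to\cA/Y$ be given by restriction to $A$. The inclusions $A\to A_a\leftarrow\{v\}$ define a zig-zag of natural transformations from $\pi$ to a constant functor. It is therefore enough to prove that $\pi$ is a weak homotopy equivalence.

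We factor $\pi$ as
\[
 \cK\longrightarrow\cC\times_{\cA}\cA/Y\longrightarrow\cA/Y .
\]
The second functor is a cocartesian fibration, whose cocartesian arrows are those which are the identity on $\Delta_q$. The first is a right fibration with fibres~\eqref{eq:extensions}, and its transport along these arrows is an equivalence. Hence $\pi$ is a cocartesian fibration. Its fibre over $(A,f)$ is the $\infty$-category of elements of the simplicial space
\[
 \Delta_q\longmapsto\Bigl(\coprod_{b\in\Ob A}\Pi(f(b))\Bigr)^{q+1}.
\]
This is the \v Cech nerve of a non-empty space over a point, so its colimit is contractible. The fibres of $\pi$ are thus weakly contractible, and Quillen's Theorem~A concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
By Proposition~\ref{prop:step}, it suffices to show that the restriction of $\Phi_n^+$ to $\cA_n$ is dense for $0\le n\le\omega$. For $n=0$ this is the inclusion of finite sets in $\Spc$, which is dense by (D1) applied to the one-point set. Propositions~\ref{prop:step} and~\ref{prop:t0} then give the result for all finite $n$.

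For $1\le n<\omega$, let $\iota_n\colon J_n^+\to J_\omega^+$ send $m$ to $s_n$ and fix the other symbols. Restriction $\iota_n^*$ preserves admissibility. The left Kan extension $\iota_{n!}$ repeats the value at $m$ on the whole interval from $s_n$ to $t_n$, so $\Phi_\omega^+A\simeq\iota_{n!}\Phi_n^+A$ for every $n$-category $A$. For $X$ in $\cE_\omega^+$ we deduce that $\cA_n/X\simeq\cA_n/\iota_n^*X$. The category $\cA_\omega$ is the increasing union of the $\cA_n$. By the finite case, the counit at $X$ is therefore the map
\[
 \colim_n\iota_{n!}\iota_n^*X\longrightarrow X .
\]
At a level $s_k$ or $t_k$, the terms with $n>k$ already agree with $X$. At the level $m$ we get the map $\colim_nX(s_n)\to X(m)$, which is an equivalence because $X(s_n)\to X(m)$ is $n$-connected.
\end{proof}

\section{A McDuff theorem for strict \texorpdfstring{$n$}{n}-categories}

For $n=1$, Corollary~\ref{coro:loops} produces categories which all have the same $0$-skeleton. For $n\ge2$ it controls the $(n-1)$-skeleton only up to weak equivalence. We show here that this skeleton can be chosen once and for all.

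\begin{paragr}\label{par:grothendieck}
Let $E$ be a small category and $F\colon E\to\nCat n$ a functor. Its Grothendieck construction $\int F$ is the $n$-category whose objects are the pairs $(e,x)$ with $x\in\Ob F(e)$, and in which
\[
 \Bigl(\int F\Bigr)\bigl((e,x),(e',x')\bigr)=\coprod_{f\colon e\to e'}F(e')\bigl(F(f)(x),x'\bigr).
\]
It is well-pointed if all the $F(e)$ are, and $\sigma_k\int F=\int\sigma_kF$ for $k\ge1$. We have $[\cO_q,\int F]=\int[\cO_q,F]$. For diagrams of ordinary categories, the classifying space of the Grothendieck construction is naturally the colimit of the classifying spaces~\cite{ThomasonHocolim}. Formula~\eqref{eq:levelwise} then gives $B\int F\simeq\colim_EBF$.
\end{paragr}

\begin{paragr}\label{par:twisted}
From now on $E$ is the category whose objects are the arrows $\Delta_p\to\Delta_{p'}$ of $\cDelta$, a morphism to $\Delta_q\to\Delta_{q'}$ being a factorisation $\Delta_p\to\Delta_q\to\Delta_{q'}\to\Delta_{p'}$. Colimits over $E$ compute coends over $\cDelta$. Thus, for a simplicial space $Z$,
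\[
 \colim_EZ_{p'}\simeq\colim_{\cDelta^{\mathrm{op}}}Z,\qquad\colim_E\,(\ul p\times Z_{p'})\simeq Z_0 .
\]
In particular, $E$ is weakly contractible and $\colim_E\ul p$ is a point.

For a pointed Kan complex $X$, let $\Omega_pX$ be the pointed Kan complex of pointed maps $\Delta_p/\ul p\to X$. It is equivalent to $(\Omega X)^p$, and $\Omega_\bullet X$ is the \v Cech nerve of $*\to X$.
\end{paragr}

\begin{lemma}\label{lemma:joins}
For an $(n-1)$-connected pointed Kan complex $X$, with $1\le n<\omega$, there is a natural equivalence
\[
 X\simeq\colim_{E^n}\ \ul{p_1}*\dots*\ul{p_n}*\Omega_{p_n'}\cdots\Omega_{p_1'}X .
\]
\end{lemma}

\begin{proof}
The join $\ul p*\Omega_{p'}X$ is the pushout of $\ul p\leftarrow\ul p\times\Omega_{p'}X\to\Omega_{p'}X$. If $X$ is connected, the colimit of this diagram over $E$ is $*\leftarrow*\to X$. This proves the case $n=1$. For $n\ge2$, apply the case $n=1$ to $X$, and the inductive hypothesis to the $(n-2)$-connected spaces $\Omega_{p_1'}X$. The result follows because the join with a fixed space preserves weakly contractible colimits.
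\end{proof}

\begin{thm}\label{thm:mcduff}
For every $2\le n<\omega$ there is a countable strict $(n-1)$-category $T$, with one object and with $B\sigma_kT$ contractible for all $k$, having the following property. For every $(n-1)$-connected space $X$ there is a strict $n$-category $C$ such that
\[
 \sigma_{n-1}C=T\qquad\text{and}\qquad BC\simeq X .
\]
\end{thm}

\begin{proof}
Represent $X$ by a pointed Kan complex. Define $F_X\colon E^n\times\cDelta^{\mathrm{op}}\to\nCat n$ by
\[
 F_X\bigl((\Delta_{p_i}\to\Delta_{p_i'})_i,\Delta_q\bigr)=\Delta_{p_1}\wr\bigl(\cdots\wr(\Delta_{p_n}\wr M)\bigr),
\]
where $M$ is the set of $q$-simplices of $\Omega_{p_n'}\cdots\Omega_{p_1'}X$. By Lemma~\ref{lemma:wreath}, the classifying space of this $n$-category is naturally $\ul{p_1}*\dots*\ul{p_n}*M$. Put $C_X=\int F_X$, which is well-pointed. Taking first the colimit over $q$, paragraph~\ref{par:grothendieck} and Lemma~\ref{lemma:joins} give $BC_X\simeq X$.

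Since $\sigma_0(\Delta_{p_n}\wr M)=\ul{p_n}$, we have
\[
 \sigma_{n-1}F_X=\Delta_{p_1}\wr\bigl(\cdots\wr(\Delta_{p_{n-1}}\wr\ul{p_n})\bigr).
\]
This functor does not depend on $X$. Hence neither does $T_0=\sigma_{n-1}C_X$, which is a countable well-pointed $(n-1)$-category. The space $BT_0$ is the colimit over $E^n$ of the joins $\ul{p_1}*\dots*\ul{p_n}$. The colimit over the last factor gives a join with a point, so $BT_0$ is contractible.

It remains to reduce to one object. Apply the small object argument in $\nCat{(n-1)}$ to $T_0\to\Delta_0$ and the set $I_{J_{n-1}}$. This is a countable set of morphisms between finitely presentable objects, so we obtain a cellular morphism $T_0\to T$ with $T$ countable. By Proposition~\ref{prop:rlp}, $T$ has one object and all its skeleta have contractible nerves.

Put $C=C_X\amalg_{T_0}T$. As $\sigma_{n-1}$ preserves pushouts, $\sigma_{n-1}C=T$. Let $L=\{s_0,m\}\subset J_n$. The morphism $T_0\to T$ is also cellular for the set $I_L$ of $\nCat n$. By Lemma~\ref{lemma:cellular}, $\Phi_LC$ is the pushout in $\cF_L$ of
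\[
 (\Ob T_0\to X)\longleftarrow(\Ob T_0\to*)\longrightarrow(*\to*).
\]
The levelwise pushout is $*\to X$, which belongs to $\cF_L$. Therefore $BC\simeq X$.
\end{proof}

\begin{remark}
The $n$-category $C$ depends functorially on the pointed Kan complex $X$. We do not know whether $T$ can be chosen so that the category of all strict $n$-categories with $(n-1)$-skeleton $T$ has the homotopy theory of pointed $(n-1)$-connected spaces.
\end{remark}

\end{document}
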